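\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\order}[1]{\mathrm{O}(#1)}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\Dim}{\textsc{Dim}}
\newcommand{\cuts}{\mathcal{C}}

\title{Computing the Face Lattice of a Polytope\\ by a Recurrence for the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Kaibel and Pfetsch: for a
  polytope with $n$ vertices, $m$ facets, $\alpha$ vertex-facet
  incidences, and $\varphi$ faces, the Hasse diagram of the face
  lattice can be obtained from the incidences in
  $\order{\min\{n,m\}\cdot\alpha\cdot\varphi}$ time with
  $\order{\varphi\cdot\min\{n,m\}}$ bits of working memory. The
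  algorithm is the memoized evaluation of a one-line recurrence for
  the dimension of a face. It computes no closures and never tests a
  set for minimality or maximality. Its running time is in fact
  $\order{n\cdot m\cdot\varphi}$. Variants for simple or simplicial
  polytopes and for oriented matroids are included.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a convex polytope of dimension $d\ge1$ with $n$ vertices
and $m$ facets. We write $\alpha$ for the number of incident
vertex-facet pairs and $\varphi$ for the number of faces, counting
$\varnothing$ (of dimension $-1$) and $P$. Under inclusion the faces
form the \emph{face lattice}. Its Hasse diagram $\mathcal{L}$ has a
node $\ell_H$ for every face $H$ and an arc $(\ell_G,\ell_H)$ whenever
$G$ is a facet of $H$, that is, $G\subsetneq H$ and $\dim G=\dim H-1$.
The \emph{combinatorial face lattice enumeration problem} asks for
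$\mathcal{L}$ when nothing but the vertex-facet incidences of $P$ is
known.

Fukuda and Rosta~\cite{FukR94} solved the problem in time quadratic in
$\varphi$. Kaibel and Pfetsch~\cite{KaiP02}, inspired by work of
Ganter~\cite{Gan87}, achieved
$\order{\min\{n,m\}\cdot\alpha\cdot\varphi}$ time and
$\order{\varphi\cdot\min\{n,m\}}$ bits of working memory. Their proof
has three components: a fast closure operation, a labeling procedure
that extracts the minimal sets from a family of closures, and a search
tree built on canonical spanning sets of faces.

Kliem and Stump~\cite{KliS22} obtained the same time bound in another
way. They list the faces by a depth-first iterator, which selects the
maximal sets among certain intersections and discards those lying in
faces treated earlier. Afterwards they sort the faces of each dimension
and find the arcs by looking up intersections.

The shortest earlier route known to us comes from lattice theory.
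Nourine and Raynaud~\cite{NouR99} construct the Hasse diagram of any
union-closed (or, by complementation, intersection-closed) family from
its generators. For a polytope this takes $\order{n\cdot m\cdot\varphi}$
time, which is within the bound above. In our terms, they first
generate all faces, each with the set of facets containing it, in a
lexicographic tree of up to order $n\cdot\varphi$ nodes. Then they
recognize the arcs by a counting criterion: $G\subsetneq H$ gives an
arc if and only if the number of facets $F$ with $H\cap F=G$ equals the
number of facets containing $G$ minus the number containing $H$.
Choi~\cite{Cho06} refined this approach for sparse incidences.

Each of these three methods needs a device, with a correctness proof of
its own, that singles out the neighbors of a face among a larger set of
candidates. The point of this paper is that no such device is needed.
The dimension of a face is one more than the largest dimension of its
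proper intersections with facets of $P$. Evaluating this recurrence at
$P$ visits every face and yields its dimension, and the arcs are then
read off from their definition. Together with a table for the values
already computed, this is the entire proof of Theorem~\ref{thm:main}.

The ingredients are familiar. Intersecting faces with facets and
looking up the results is common to \cite{NouR99,Cho06,KliS22}. The
recurrence is the textbook dynamic program for longest paths in an
acyclic graph (see~\cite{CorLRS01}), and the table is a variant of
Morrison's Patricia tree~\cite{Mor68}. The running time
$\order{n\cdot m\cdot\varphi}$ is already in~\cite{NouR99}. Our
contribution is the shorter algorithm and proof.

Section~\ref{subsec:rec} derives the recurrence,
Section~\ref{subsec:tree} describes the table, and
Section~\ref{subsec:analysis} completes the proof. Two variants, on
which the proof does not depend, follow in Section~\ref{sec:ext}.

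We use three basic facts on polytopes, see
Ziegler~\cite[Chap.~2]{Zie95}. First, intersections of faces are faces,
and every face is the intersection of the facets containing it. Second,
the face lattice is graded by dimension; in particular, every nonempty
face has a facet, and every face can be reached from $P$ by repeatedly
passing to a facet. Third, there is a dual polytope, whose face lattice
is that of $P$ turned upside down. As in~\cite{KaiP02}, time is taken
in the uniform measure, memory is counted in bits, and the output is
not charged to the memory. Unit cost is assumed only for pointers and
counters of $\order{\log\varphi}$ bits, not for operations on sets.

\section{The Algorithm}
\label{sec:algo}

Let $V=\{1,\dots,n\}$ be the vertex set of $P$. We identify each face
with its set of vertices, stored as a vector of $n$ bits. The input,
the $m\times n$ incidence matrix, is then just the list of the facets
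$F_1,\dots,F_m\subseteq V$. Two sets can be intersected or compared in
$\order{n}$ steps. Note that $n,m\le\varphi\le2^n$.

\subsection{A Recurrence for the Dimension}
\label{subsec:rec}

For a face $H$, let
\[
  \cuts(H):=\{H\cap F_i \;:\; H\not\subseteq F_i\}.
\]
The members of $\cuts(H)$ are faces properly contained in $H$, so their
dimensions are at most $\dim H-1$.

Every facet $G$ of $H$ is among them. Indeed, $G$ is the intersection
of the $F_i$ that contain it, so one of these $F_i$ does not contain
$H$. Then $G\subseteq H\cap F_i\subsetneq H$, and as no face lies
strictly between $G$ and $H$, we have $G=H\cap F_i$. Since a nonempty
face has at least one facet, we have shown the following.

\begin{lemma}
  \label{lem:rec}
  For every face $H$, the set $\cuts(H)$ consists of faces properly
  contained in $H$ and includes all facets of $H$. If
  $H\neq\varnothing$, then
  \[
    \dim H = 1+\max\{\dim G \;:\; G\in\cuts(H)\}.
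  \]
\end{lemma}

\subsection{Storing Faces}
\label{subsec:tree}

The faces met so far are kept at the leaves of a binary tree, which
initially is a single leaf. Each inner node is labeled with a vertex
$v$. To \emph{search} for a set $S$, start at the root, and at a node
labeled $v$ go right if $v\in S$ and left otherwise. We maintain that
the search for a stored set ends at its own leaf. Thus, if the search
for $S$ ends at the leaf of $T$, then $S$ is stored if and only if
$S=T$.

If $S\ne T$ and we wish to \emph{insert} $S$, we pick a vertex $v$ that
lies in exactly one of $S$ and $T$. The leaf of $T$ is replaced by an
inner node labeled $v$, whose children are the leaves of $S$ and $T$,
with the one containing $v$ on the right. Again every stored set is led
to its own leaf.

The searches for $S$ and $T$ took the same path, so the two sets agree
on every label of that path, and $v$ is none of these labels. Hence no
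label ever occurs twice on a path, and the depth is at most $n$. A tree
with $N$ leaves has $2N-1$ nodes, and since $N\le2^n$, a pointer fits
into $\order{n}$ bits.

\begin{lemma}
  \label{lem:tree}
  A family of $N$ subsets of $V$, each with $\order{n}$ bits of
  additional data, can be kept in $\order{n\cdot N}$ bits so that
  searching and inserting take $\order{n}$ steps.
\end{lemma}

\subsection{The Analysis}
\label{subsec:analysis}

Algorithm~\ref{algo:main} evaluates the recurrence, storing each value
in the tree, and then lists the arcs. The leaves are numbered and
linked in the order of their creation, and the number of the leaf of
$H$ serves as the node $\ell_H$.

\begin{algorithm}[ht]
\caption{The Hasse diagram from the facets $F_1,\dots,F_m\subseteq V$}
\label{algo:main}
\begin{algorithmic}[1]
  \Function{Dim}{$H$}
    \If{$H$ is not in the tree}
      \State\label{st:expand} insert $H$ with the value
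        $1+\max\{\Dim(H\cap F_i) : H\not\subseteq F_i\}$
    \EndIf
    \State \Return the value stored with $H$
  \EndFunction
  \Statex
  \State\label{st:start} start the tree with $\varnothing$, of value $-1$,
    and call $\Dim(V)$
  \For{each $H$ in the tree}
    \State\label{st:arcs} output $\ell_H$, and $(\ell_G,\ell_H)$ for all
      $G\in\cuts(H)$ with $\Dim(G)=\Dim(H)-1$
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}
  \label{prop:main}
  Algorithm~\ref{algo:main} outputs $\mathcal{L}$ in
  $\order{n\cdot m\cdot\varphi}$ steps and uses $\order{n\cdot\varphi}$
  bits of working memory.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:rec}, only faces are passed to $\Dim$, and by
  induction on the dimension, a call $\Dim(H)$ terminates and returns
  $\dim H$. The same lemma shows that when $H$ is inserted, all its
  facets are in the tree. After Step~\ref{st:start} the tree contains
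  $V$, and therefore all faces. Hence Step~\ref{st:arcs} produces
  exactly the arcs that enter $\ell_H$. Several indices $i$ may give
  the same face $G=H\cap F_i$. To avoid repeating an arc, we note at
  the leaf of $G$ the last node $\ell_H$ for which $(\ell_G,\ell_H)$
  was output.

  Step~\ref{st:expand} is executed at most once for each face $H$:
  while it is in progress, only proper subsets of $H$ are passed to
  $\Dim$, and afterwards $H$ is in the tree. Step~\ref{st:arcs} is also
  executed once per face. Each of the two steps runs through
  $i=1,\dots,m$, forms $H\cap F_i$, compares it with $H$, and looks it
  up. By Lemma~\ref{lem:tree}, the total time is
  $\order{n\cdot m\cdot\varphi}$.

  The input occupies $n\cdot m\le n\cdot\varphi$ bits, and the tree
  $\order{n\cdot\varphi}$ bits. The pending calls of $\Dim$ belong to
  distinct faces, and each of them holds only $H$, the index $i$, and
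  the maximum so far, which is $\order{n}$ bits.
\end{proof}

For $m<n$ we run the algorithm on the transposed matrix, which is an
incidence matrix of the dual polytope, and reverse each arc on output.
This exchanges $n$ and $m$ in Proposition~\ref{prop:main}. Finally,
every vertex lies in a facet and every facet has a vertex, so
$\max\{n,m\}\le\alpha$ and thus $n\cdot m\le\min\{n,m\}\cdot\alpha$. We
arrive at the theorem of Kaibel and Pfetsch~\cite[Thm.~1]{KaiP02}, with
the sharper time bound.

\begin{theorem}
  \label{thm:main}
  Given the vertex-facet incidences of a polytope with $n$ vertices,
  $m$ facets, $\alpha$ incidences, and $\varphi$ faces, the Hasse
  diagram of its face lattice can be constructed in time
  \[
    \order{n\cdot m\cdot\varphi}\subseteq
    \order{\min\{n,m\}\cdot\alpha\cdot\varphi},
  \]
  using $\order{\varphi\cdot\min\{n,m\}}$ bits of memory apart from the
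  output.
\end{theorem}

The nodes can be labeled within the same time. The leaf of $H$ holds
its vertex set and its dimension, and Step~\ref{st:arcs} meets the
facets containing $H$ as the $F_i$ with $H\cap F_i=H$. In a run on the
dual polytope the two sets change roles, and a stored value $\delta$
stands for the dimension $d-1-\delta$, where $d$ is the value returned
in Step~\ref{st:start}.

\section{Extensions}
\label{sec:ext}

\subsection{Simple or Simplicial Polytopes}
\label{subsec:sparse}

For simple or simplicial polytopes, $\alpha=d\cdot\max\{n,m\}$ may be
far smaller than $n\cdot m$, and a special algorithm with running time
$\order{d\cdot\alpha\cdot\varphi}$ is given in~\cite{KaiP02}. If more
memory is allowed, Algorithm~\ref{algo:main} can be made to run in
$\order{\alpha\cdot\varphi}$ steps for every polytope. (Choi~\cite{Cho06}
reaches this time for general lattices, using hashing.)

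Represent a set $S=\{s_1<\dots<s_k\}$ by the array
$(s_0,s_1,\dots,s_k)$ with $s_0:=k$. An inner node of the tree is now
labeled with a position $j$ and has an array of $n+1$ child pointers,
of which the search for $S$ follows the one with index $s_j$. The root
has label $0$, so all sets below one of its children have the same
size. To insert $S$, attach its leaf if the search ends at an empty
pointer. If it ends at the leaf of some $T\neq S$, split that leaf as
before, using a position where the two arrays differ. As in
Section~\ref{subsec:tree}, the labels on a path are distinct. Those met
in the search for $S$ are at most $\card{S}$, so a search takes
$\order{\card{S}+1}$ steps. An insertion creates at most one inner node
and takes $\order{n}$ steps.

To process $H$, write down its bit vector once. Scanning the array of
$F_i$ then yields the array of $H\cap F_i$, which can be compared with
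$H$ and looked up in $\order{\card{F_i}}$ steps. Since
$\sum_i\card{F_i}=\alpha\ge n$, each face costs $\order{\alpha}$ steps.
After dualizing if necessary, the memory is
$\order{\varphi\cdot\min\{n,m\}}$ pointers and counters, instead of that
many bits.

\subsection{Oriented Matroids}
\label{subsec:om}

With meets in place of intersections and rank minus one in place of
dimension, the proof of Lemma~\ref{lem:rec} is valid in every finite
graded lattice in which each element is a meet of coatoms.

Consider an oriented matroid of positive rank on $\{1,\dots,k\}$, given
by its $n$ cocircuits. Encode a covector $X$ as the set of pairs
$(e,X_e)$ with $X_e\neq0$, and adjoin the top element
$\hat1:=\{1,\dots,k\}\times\{+,-\}$. Ordered by inclusion, these sets
form the \emph{big face lattice}; let $\varphi$ be its size. This
lattice is graded, its atoms are the cocircuits, and every element is a
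join of atoms. The join of two elements is their union, unless the
union contains both $(e,+)$ and $(e,-)$ for some $e$, in which case it
is $\hat1$ (see~\cite[Chap.~3 and~4]{BjoLSWZ99}).

We may therefore apply Algorithm~\ref{algo:main} to this lattice turned
upside down. The zero covector takes the place of $V$, the element
$\hat1$ that of $\varnothing$, and joins with cocircuits that of
intersections with facets. A join takes $\order{k}$ steps, and
Lemma~\ref{lem:tree} applies to the ground set of $2k$ pairs. By the
proof of Proposition~\ref{prop:main}, the Hasse diagram is obtained in
$\order{n\cdot k\cdot\varphi}$ steps with $\order{k\cdot\varphi}$ bits.
The corresponding bound in~\cite{KaiP02} is
$\order{n^2\cdot k\cdot\varphi}$ steps; the additional factor $n$ there
comes from the selection of minimal elements.

\end{document}
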